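\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sz}{Sz}

\title[Large automorphism groups of zero $2$-rank curves]
{Large automorphism groups of curves with $2$-rank zero: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H37}

\begin{document}

\begin{abstract}
In characteristic $2$, a curve of genus $g\geq2$ and $2$-rank zero may have
more than $24g^2$ automorphisms. Giulietti and Korchm\'aros showed that these
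automorphisms then have a common fixed point, unless the group and the genus
are on an explicit list. We give a short proof of their theorem. The Hurwitz
formula and an elementary argument on involutions show that a large group with
no fixed point is doubly transitive on its non-tame orbit. This replaces both
Hering's theorem on trivial intersection subgroups and the separate
investigation of solvable groups. The group is then identified by Suzuki's
theorem on doubly transitive groups.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\K$ is an algebraically closed field of characteristic $2$, and
curves over $\K$ are projective, irreducible and non-singular. We fix a curve
$\cX$ of genus $g\geq2$ and $2$-rank zero, and write $\Aut(\cX)$ for its finite
group of $\K$-automorphisms. This group can be far larger than the Hurwitz
bound $84(g-1)$. Well-known instances are
\begin{itemize}
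\item the Hermitian curve $y^n+y=x^{n+1}$, where $n\geq4$ is a power of $2$,
with genus $n(n-1)/2$ and group $\PGU(3,n)$;
\item the Suzuki (or DLS) curve $y^n+y=x^{n_0}(x^n+x)$, where $n_0=2^r\geq2$
and $n=2n_0^2$, with genus $n_0(n-1)$ and group $\Sz(n)$.
\end{itemize}

The main result of Giulietti and Korchm\'aros \cite[Theorem 1.2]{GK} describes
$\Aut(\cX)$ and $g$ when $|\Aut(\cX)|>24g^2$ and $\Aut(\cX)$ fixes no point.
We prove it for an arbitrary subgroup, and with the slightly lower threshold
$24g(g-1)$ under which it is quoted in \cite{Taf}. As usual, $G'$ is the
commutator subgroup of $G$, and $\mu=\gcd(3,n+1)$.

\begin{theorem}\label{main}
Let $G\leq\Aut(\cX)$ fix no point of $\cX$, and assume that
\begin{equation}\label{large}
|G|>24g(g-1).
\end{equation}
Then $G$ has a cyclic normal subgroup $N$ of odd order such that $G/N$ is
isomorphic to $\PSL(2,n)$, $\PSU(3,n)$, $\PGU(3,n)$ or $\Sz(n)$, where $n\geq4$
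is a power of $2$. Moreover, one of the following holds.
\begin{enumerate}
\item[\rm(i)] $G'\cong\PSL(2,n)$ and $2g=(t-1)(n-1)$ with $t\mid n+1$.
\item[\rm(ii)] $G'\cong\PSU(3,n)$ and
\begin{align*}
2g&=(n-1)\bigl(t(n+1)^2-(n^2+n+1)\bigr), &&t\mid (n^2-n+1)/\mu,\ \text{or}\\
2g&=(n-1)\bigl(t(n^3+1)/\mu-(n^2+n+1)\bigr), &&t\mid n+1.
\end{align*}
If the first formula holds with $t=1$, then $\cX$ is the Hermitian curve.
\item[\rm(iii)] $G'\cong\Sz(n)$ with $n=2n_0^2$, and
\begin{align*}
2g&=(t-1)(n^2-1)-2tn_0(n-1), &&t\mid n+2n_0+1,\ \text{or}\\
2g&=(t-1)(n^2-1)+2tn_0(n-1), &&t\mid n-2n_0+1.
\end{align*}
If the second formula holds with $t=1$, then $\cX$ is the Suzuki curve.
\item[\rm(iv)] $G'\cong\SU(3,n)$ with $3\mid n+1$, and
\begin{align*}
2g&=(n-1)\bigl(3t(n+1)^2-(n^2+n+1)\bigr), &&t\mid (n^2-n+1)/3,\ \text{or}\\
2g&=(n-1)\bigl(t(n^3+1)-(n^2+n+1)\bigr), &&t\mid n+1.
\end{align*}
\end{enumerate}
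\end{theorem}

The proof in \cite{GK} starts from Hering's theorem \cite{Her} on subgroups
with trivial normalizer intersection, which builds on Bender's classification
\cite{Ben} of groups with a strongly embedded subgroup. Solvable groups are
then excluded in \cite[Theorem 4.2]{GK} by a case analysis over several
quotient curves. Along the way the authors use bounds of Stichtenoth and
Nakajima, the automorphism groups of curves of genus $1$ and $2$, Catalan's
equation and the odd order theorem. Guralnick, Malmskog and Pries
\cite[Theorem 3.16]{GMP} extended the group-theoretic step to every
characteristic by means of the classification of finite simple groups.
Tafazolian's analogue of Theorem \ref{main} in odd characteristic \cite{Taf}
depends on their result.

We invoke none of these theorems, and we do not distinguish between solvable
and non-solvable groups. Instead, we use two observations on a Sylow
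$2$-subgroup $Q$ of $G$. If $Q$ has only one involution, then a subgroup of
index at most $3$ of the tame part of its normalizer centralizes $Q$. This
makes the different so large that \eqref{large} fails. If $Q$ has at least two
involutions, then any two points of the non-tame orbit have a non-trivial common
stabilizer. This produces so much ramification on $\cX/Q$ that \eqref{large}
forces $\cX/Q$ to be rational and $G$ to be doubly transitive on that orbit.
One classification theorem is still needed, to name the doubly transitive group.
It is Suzuki's theorem \cite{Suz2}, on which those of Bender and Hering rest.

Some of the steps have earlier sources. The use of dihedral groups in Lemma
\ref{twopoint} is classical; compare \cite{BF,Ben}. When $\cX/Q$ is known to be
rational, the passage from non-trivial two-point stabilizers to double
transitivity appears in the proof of \cite[Theorem 4.2]{GK} and in
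\cite[Lemma 3.1]{GK2}. The computation of the genus in Section \ref{secstruct}
is a condensed form of that in \cite[Section 5]{GK}. In Section \ref{seccurves}
we recover two curves from the tame action on Artin--Schreier classes, a method
used in odd characteristic in \cite{Taf}.

\section{Background}

Let $M$ be a finite automorphism group of a curve $\cY$, and let $P\in\cY$. We
use the following facts on the ramification groups $M_P^{(i)}$; see
\cite[Chapter IV]{Ser}. The stabilizer $M_P$ is the semidirect product of the
$2$-group $M_P^{(1)}$ and a cyclic group of odd order. For
$1\neq\sigma\in M_P^{(1)}$, let $i(\sigma)\geq1$ be the largest $i$ with
$\sigma\in M_P^{(i)}$. The different exponent at $P$ is $|M_P|-1+\delta$, where
\[
\delta=\sum_{1\neq\sigma\in M_P^{(1)}}i(\sigma).
\]
By \cite[IV, Proposition 9]{Ser},
\begin{equation}\label{commute}
\text{if $\alpha\in M_P$ has odd order $s$ and commutes with $\sigma$, then
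$s\mid i(\sigma)$.}
\end{equation}
The Hurwitz genus formula will mostly be applied in the following form.

\begin{lemma}\label{hurwitz}
Suppose that every point outside the $M$-orbit of $P$ has a stabilizer of odd
order, and let $m$ be the length of this orbit. Then
\[
2g(\cY)-2=m(\delta-1)-\theta|M|,
\]
where either $\theta\leq-1/3$, or $\theta=1/c$ and $c$ is the order of the
stabilizer of some point outside the orbit of $P$.
\end{lemma}

\begin{proof}
The orbit of $P$ contributes $|M|+m(\delta-1)$ to the degree of the different.
Hence the formula holds with $\theta=1-2g(\cY/M)-\sum(1-1/c_\nu)$, where the
$c_\nu\geq3$ are the stabilizer orders of the other short orbits. If
$g(\cY/M)\geq1$, or if the sum has at least two terms, then $\theta\leq-1/3$.
Otherwise $\theta=1$ or $\theta=1/c_1$.
\end{proof}

The hypothesis on the $2$-rank enters only through the next well-known lemma.

\begin{lemma}\label{fixed}
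A non-trivial $2$-subgroup $T$ of $\Aut(\cX)$ fixes one point of $\cX$ and is
semiregular on the other points.
\end{lemma}

\begin{proof}
The Deuring--Shafarevich formula \cite[Theorem 11.62]{HKT} reads
$-1=|T|(\gamma-1)+\sum(|T|-\ell_\nu)$, where $\gamma$ is the $2$-rank of
$\cX/T$ and the $\ell_\nu$ are the lengths of the short orbits. Thus $\gamma=0$
and the sum equals $|T|-1$. Each term is at least $|T|/2$, so there is just one
term, and $\ell_1=1$.
\end{proof}

From group theory we need the elementary fact that a $2$-group with only one
involution is cyclic or generalized quaternion \cite[III.8.2]{Hup}, and the
following theorem. We state it as in Kantor, O'Nan and Seitz \cite{KOS}. In our
application a point stabilizer has a normal Sylow $2$-subgroup that is regular
on the remaining points, which is the case treated by Suzuki \cite{Suz2}.

\begin{theorem}\label{suzuki}
A doubly transitive permutation group of odd degree, with cyclic two-point
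stabilizers and no regular normal subgroup, is one of $\PSL(2,n)$, $\PSU(3,n)$,
$\PGU(3,n)$, $\Sz(n)$ in its natural action, where $n\geq4$ is a power of $2$.
\end{theorem}

We also use standard data on the simple groups $L$ in this list; see
\cite{Suz1}, \cite[Appendix A]{HKT} and, for (B), \cite[Section 6.1]{GLS}.
\[
\begin{array}{c|c|c|c}
L&\text{degree}&|\text{two-point stabilizer}|&d\\ \hline
\PSL(2,n)&n+1&n-1&n+1\\
\PSU(3,n)&n^3+1&(n^2-1)/\mu&(n^2-n+1)/\mu,\ \ n+1\\
\Sz(n)&n^2+1&n-1&n+2n_0+1,\ \ n-2n_0+1
\end{array}
\]
\begin{itemize}
\item[(A)] The order of a semiregular cyclic subgroup of $L$ divides one of the
numbers $d$ in the table.
\item[(B)] The only perfect central extension of $L$ by a non-trivial group of
odd order is $\SU(3,n)$, for $L=\PSU(3,n)$ with $3\mid n+1$.
\item[(C)] Let $L$ be $\PSU(3,n)$ or $\Sz(n)$, and let $Q$ be the Sylow
$2$-subgroup of a point stabilizer $L_P$. The centre $Z$ of $Q$ has order $n$,
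and its non-trivial elements are the involutions of $Q$. A two-point stabilizer
$L_{P,R}$ permutes them transitively and acts irreducibly on the elementary
abelian group $Q/Z$.
\end{itemize}

\section{Double transitivity of large $\K$-automorphism groups}

From now on, $G$ satisfies the hypotheses of Theorem \ref{main}. In this
section we prove the following result, without using Theorem \ref{suzuki}.

\begin{proposition}\label{reduction}
Let $Q$ be a Sylow $2$-subgroup of $G$. Then $Q$ has more than one involution,
and $\cX/Q$ is rational. If $P$ is the fixed point of $Q$ and $\Omega$ is its
$G$-orbit, then $Q$ is regular on $\Omega\setminus\{P\}$.
\end{proposition}

First, $|G|$ is even. Suppose that it is odd. If some stabilizer $G_P$ has order
at least $5$, then Lemma \ref{hurwitz} with $\delta=0$ gives $\theta<0$ and
$2g-2\geq(1/3-1/5)|G|$. Otherwise all stabilizers have order $1$ or $3$, and
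$|G|$ divides $3(2g-2)$ by the Hurwitz formula. Both conclusions contradict
\eqref{large}.

So $Q\neq1$, and $Q$ has a unique fixed point $P$ by Lemma \ref{fixed}. Write
$G_P=Q\rtimes H$ and
\[
q=|Q|,\qquad h=|H|,\qquad m=|\Omega|,\qquad g'=g(\cX/Q),
\]
so that $|G|=mqh$. By Lemma \ref{fixed} and Sylow's theorem, $\Omega$ is the set
of points whose stabilizer has even order. Also $m=1+kq$, where $k$ is the
number of $Q$-orbits on $\Omega\setminus\{P\}$, and $k\geq1$ since $G$ does not
fix $P$. In particular, $m$ is odd and $m>q$.

Apply Lemma \ref{hurwitz} to $G$. Since $\delta\geq1$, the alternative
$\theta\leq-1/3$ would give $|G|\leq6(g-1)$. Hence, for some odd $c\geq1$,
\begin{equation}\label{HG}
2g-2=m(\delta-1)-\frac{|G|}{c}=m\Bigl(\delta-1-\frac{qh}{c}\Bigr).
\end{equation}
The Hurwitz formula for $Q$ is
\begin{equation}\label{HQ}
2g=2qg'+\delta-(q-1)=2qg'+\sum_{1\neq\sigma\in Q}\bigl(i(\sigma)-1\bigr).
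\end{equation}

\begin{lemma}\label{involutions}
$Q$ has more than one involution.
\end{lemma}

\begin{proof}
Otherwise $Q$ is cyclic or generalized quaternion. The odd order group
$H/C_H(Q)$ acts faithfully on the Frattini quotient of $Q$, which has order at
most $4$. So $C_H(Q)$ has index $1$ or $3$ in $H$. By \eqref{commute}, every
$i(\sigma)$ is at least $h/3$, and $i(\sigma)\geq h$ for the unique involution.
Thus $3\delta\geq(q+1)h$. It follows that
\[
3(\delta-1)\geq qh.
\]
This is clear for $h\geq3$. For $h=1$, note that $\delta\geq2$ by \eqref{HG},
so that $3(\delta-1)\geq\delta+1\geq q$. Now \eqref{HG} gives
$2g-2\geq(1/3-1/c)|G|$, and \eqref{large} leaves only $c=1$ and $c=3$.

If $c\mid h$, then $m\mid g-1$ by \eqref{HG}. By \eqref{HQ},
$\delta-1\leq2g-2+q<3(g-1)$. Hence $|G|<cm(\delta-1)<9(g-1)^2$, against
\eqref{large}.

Therefore $c=3$ and $3\nmid h$. Then $m\mid3(g-1)$ by \eqref{HG}. Moreover, $H$
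centralizes $Q$, so $2g\geq(q-1)(h-1)$ by \eqref{commute} and \eqref{HQ}. For
$h>1$ this yields $qh\leq8g$, and for $h=1$ we have $qh<m<8g$. Thus
$|G|=mqh\leq24g(g-1)$, again a contradiction.
\end{proof}

\begin{lemma}\label{twopoint}
For every $R\in\Omega\setminus\{P\}$, the stabilizer $G_{P,R}$ is non-trivial.
\end{lemma}

\begin{proof}
Take involutions $\sigma\in G_P$ and $\tau\in G_R$. Their only fixed points are
$P$ and $R$, respectively. An involution commuting with both would fix $P$ and
$R$, contrary to Lemma \ref{fixed}. So the dihedral group
$\langle\sigma,\tau\rangle$ has twice odd order, and it contains an involution
$w$ with $w\sigma w=\tau$. This $w$ interchanges $P$ and $R$. By Lemma
\ref{involutions} there is a second choice of $\tau$, and it gives an element
$w'\neq w$ which also interchanges $P$ and $R$. Then $1\neq ww'\in G_{P,R}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
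It remains to show that $g'=0$ and $k=1$. The group $H\cong G_P/Q$ acts
faithfully on $\cX/Q$ and fixes the point under $P$. As $G_{P,R}\cap Q=1$, Lemma
\ref{twopoint} shows that each of the $k$ points under $\Omega\setminus\{P\}$
has a stabilizer of order at least $3$ in $H$. By the Hurwitz formula,
\begin{equation}\label{HH}
2g'-2\geq-2h+(h-1)+2k.
\end{equation}

Suppose that $g'\geq1$. Lemma \ref{hurwitz}, applied to $H$ and the point under
$P$, reads $2g'-1=-\theta h$. Hence $h\leq6g'-3$, and then $k\leq4g'-2$ by
\eqref{HH}. Since $q\geq4$, and $qg'\leq g$ by \eqref{HQ}, we get
\[
qh<6g,\qquad m=1+kq<4(g-1).
\]
The product of these inequalities contradicts \eqref{large}.

Thus $g'=0$. The non-trivial elements of a cyclic group of odd order acting
faithfully on the projective line all have the same two fixed points. Hence
$k=1$.
\end{proof}

\section{The structure of the group and the genus of the curve}
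\label{secstruct}

We now prove Theorem \ref{main}, except for the two assertions on $t=1$. By
Proposition \ref{reduction}, $G$ is doubly transitive on the $q+1$ points of
$\Omega$. Choose $R\in\Omega\setminus\{P\}$; we may take $H=G_{P,R}$.

\subsection{The group}
The kernel $N$ of the action on $\Omega$ lies in $H$, so it is cyclic of odd
order. Suppose that $G/N$ has a regular normal subgroup. Every involution of $Q$
induces on it a fixed-point-free automorphism of order $2$, which must be
inversion. Then all involutions of $Q$ act alike on $\Omega$, contrary to
Proposition \ref{reduction}. So $G/N$ is one of the four groups in Theorem
\ref{suzuki}. Let $L$ be its simple normal subgroup, of index $1$ or $3$.

Let $S$ be the subgroup generated by the conjugates of $Q$. Then $SN/N=L$.
Since $[N,Q]\leq N\cap Q=1$, the normal subgroup $N$ centralizes $S$. Since $L$
is perfect, $S=S'(S\cap N)$, and $S/S'$ has odd order. But $S$ is generated by
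$2$-elements, so $S=S'$. By (B), either $S\cong L$, or $S\cong\SU(3,n)$ with
$3\mid n+1$. Finally, $S$ is transitive on $\Omega$ and contains $Q$, so $G=SH$
and $G/S$ is cyclic. Therefore $G'=S$.

\subsection{The genus}
By \eqref{HQ}, $\delta=2g-1+q$. Lemma \ref{hurwitz}, applied to $S$, gives
\[
\theta|S|=(q+1)(\delta-1)-(2g-2)=q(2g-1+q)>0.
\]
Hence $\theta=1/|S_A|$ for some point $A\notin\Omega$. As
$|S|=(q+1)q\,|S_{P,R}|$, we obtain
\begin{equation}\label{genus}
2g=\frac{(q+1)\,|S_{P,R}|}{|S_A|}-(q-1).
\end{equation}

A non-trivial element of $G_P$ of odd order fixes only two points of the
rational curve $\cX/Q$, namely those under $P$ and $\Omega\setminus\{P\}$. So
all its fixed points on $\cX$ lie in $\Omega$. By conjugation, the same holds
with any point of $\Omega$ in place of $P$. Therefore $S_A$, which is cyclic of
odd order, is semiregular on $\Omega$. By (A), $|S_A|=d/t$ for one of the
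numbers $d$ in the table and a divisor $t$ of $d$.

The table also gives $q+1$ and $|S_{P,R}|$, except that $|S_{P,R}|=n^2-1$ for
$S\cong\SU(3,n)$. Substitute these values in \eqref{genus}, using
\[
n^3+1=(n+1)(n^2-n+1),\qquad n^2+1=(n+2n_0+1)(n-2n_0+1).
\]
The results are the seven formulas in (i)--(iv).

\section{The Hermitian and Suzuki curves}\label{seccurves}

Two cases remain: $S\cong\PSU(3,n)$ with $2g=n(n-1)$, and $S\cong\Sz(n)$ with
$2g=2n_0(n-1)$. Put $j=n+1$ in the first case and $j=2n_0+1$ in the second.
Then $2g=(n-1)(j-1)$ and $\gcd(j,n-1)=1$.

In both cases $0<2g<q-1$. By \eqref{HQ}, $G_P^{(2)}$ is a non-trivial proper
subgroup of $Q$. It is $H$-invariant, so it equals $Z$ by (C). By (C) and
\eqref{HQ} again, $i(\sigma)=j$ for all $1\neq\sigma\in Z$. The Hurwitz formula
for $Z$ now shows that $\cX/Z$ is rational. Choose a coordinate $x$ on $\cX/Z$
with its pole under $P$ and its zero under $R$. Then $Q/Z$ acts faithfully by
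translations of $x$, and $H$ induces all maps $x\mapsto\lambda x$ with
$\lambda^h=1$. These include the maps with $\lambda\in\F_n^*$.

Modulo $\{u^2+u: u\in\K[x]\}$, every polynomial has a unique \emph{reduction} in
which only odd exponents occur. By Artin--Schreier theory, $\K(\cX)$ is generated
over $\K(x)$ by the roots of the equations $y^2+y=f(x)$, where $f$ runs over a
uniquely determined additive group $\cA$ of $n$ reduced polynomials. The group
$G_P$ acts on $\cA$ by substitution followed by reduction. Every non-zero
$f\in\cA$ has degree $j$, because $j$ is the only ramification jump of $Z$, and
hence of its quotients of order $2$. For a curve $y^n+y=u(x)$, the corresponding
group consists of the reductions of the polynomials $su(x)$ with $s\in\F_n$. So
it suffices to compute $\cA$.

Take $0\neq f\in\cA$. The polynomials $f(\lambda x)$ with $\lambda\in\F_n$ have
distinct coefficients of $x^j$, so they exhaust $\cA$. Suppose that $x^i$ occurs
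in $f$. Since $\cA$ is closed under addition, the multiplicative map
$\lambda^j\mapsto\lambda^i$ of $\F_n$ is additive. It is therefore a field
automorphism, and
\begin{equation}\label{exponents}
i\equiv2^lj\pmod{n-1}\ \text{ for some $l$},\qquad i\text{ is odd},\qquad
i\leq j.
\end{equation}

\subsection{Case $S\cong\PSU(3,n)$}
Here $j\equiv2\pmod{n-1}$, and \eqref{exponents} gives $f=ax^{n+1}+bx$. Since
$h$ is divisible by $(n+1)/\mu>1$, some element of $H$ acts as
$x\mapsto\lambda x$ with $\lambda\neq1$ and $\lambda^{n+1}=1$. Then
$f(\lambda x)+f(x)=b(\lambda+1)x$ lies in $\cA$ and has degree less than $j$, so
$b=0$. After rescaling $x$ we have $\cA=\F_nx^{n+1}$, and $\cX$ is the Hermitian
curve.

\subsection{Case $S\cong\Sz(n)$}
Rescale $x$ so that some element of $Q$ acts as $x\mapsto x+1$. Doubling modulo
$n-1=2^{2r+1}-1$ permutes the $2r+1$ binary digits cyclically, so
\eqref{exponents} allows only $i=2n_0+1$ and $i=n_0+1$. If $s=\lambda^j$, then
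$\lambda^{n_0+1}=s^{n_0}$. Thus, for some $a,b\in\K$ with $a\neq0$, the group
$\cA$ consists of the polynomials
\[
f_s=as\,x^{2n_0+1}+bs^{n_0}x^{n_0+1},\qquad s\in\F_n.
\]
As $s^{1/(2n_0)}=s^{n_0}$, the reduction of $f_s(x+1)+f_s(x)$ is
\[
\Bigl(\bigl(a^{1/(2n_0)}+b\bigr)s^{n_0}+\bigl(a+b^{1/n_0}\bigr)s\Bigr)x.
\]
It lies in $\cA$ and has degree less than $j$, so it vanishes for all
$s\in\F_n$. Since $1<n_0<n$, we get $a=b^{2n_0}$ and $b=a^{n_0}$, whence
$a\in\F_n^*$. Therefore $f_s$ is the reduction of $(as)^{n_0}x^{n_0}(x^n+x)$,
and $\cX$ is the Suzuki curve. This completes the proof of Theorem \ref{main}.
\qed

\section{Some examples}

The formulas in Theorem \ref{main} are necessary conditions; as in \cite{GK}, it
is not claimed that every value of $t$ occurs. The Hermitian and Suzuki curves
realize (ii) and (iii). For $t\mid n+1$ and $1<t<n+1$, the curve $y^n+y=x^t$ has
the genus in (i) and the group $\PSL(2,n)\times C_t$; see \cite[Satz 7]{Sti}. It
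satisfies \eqref{large} when, for instance, $n=8$ and $t=3$.

The maximal curve of \cite{GK3}, which is curve (IV) of \cite{GK}, admits
$\SU(3,n)$ and has $2g=(n^3+1)(n^2-2)+2$. For $3\mid n+1$ this is the value in
(iv) with $t=n+1$ in the second formula, or $t=(n^2-n+1)/3$ in the first. The
factor $1/3$ is missing from the corresponding remark in \cite{GK}.

\end{document}
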